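\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\operatorname{sm}}

\begin{document}
\title{A short proof of the maximal coarse Baum-Connes conjecture for fibred coarsely embeddable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Wang and Yu proved that a fibred coarse embedding into Hilbert space implies the maximal coarse Baum-Connes conjecture for a space of bounded geometry. We prove their theorem by a single Eilenberg swindle, whose terms are built from the resolvents of a Bott-Dirac operator. The proof uses no twisted algebras, asymptotic morphisms, groupoids or Mayer-Vietoris arguments.
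\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of X.~Chen, Q.~Wang and G.~Yu \cite{CWY}.

\begin{theorem}\label{main}
The maximal coarse Baum-Connes conjecture is true for every discrete metric space of bounded geometry that has a fibred coarse embedding into Hilbert space.
\end{theorem}

The coarse Baum-Connes conjecture predicts that the $K$-theory of the Roe algebra of a space is the limit of the $K$-homology groups of its Rips complexes. G.~Yu proved it for bounded geometry spaces that embed coarsely into Hilbert space \cite{Yu00}, but it fails for certain expanders \cite{HLS}. The maximal version is due to G.~Gong, Q.~Wang and G.~Yu \cite{GWY}. It was verified for two classes of expanders in \cite{OY} and \cite{WY12}, and Theorem \ref{main} covers both.

We know of two earlier routes to Theorem \ref{main}. The original one \cite{CWY} reduces to disjoint unions of finite spaces by a Mayer-Vietoris argument, introduces twisted Roe algebras, and treats these by a second Mayer-Vietoris argument. It then constructs Bott and Dirac asymptotic morphisms and computes their composition. The later extensions \cite{DGWY,GWZ24,GWZ25} also pass through twisted algebras. The other route, due to M.~Finn-Sell \cite{FS} (see also \cite{Del}), shows that the boundary coarse groupoid is a-T-menable. It leaves the analysis to J.-L.~Tu's extension \cite{Tu} of the Higson-Kasparov theorem \cite{HK} to groupoids.

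We show directly that the obstruction group vanishes. An element of this group is represented by a path of unitaries $u(t)$, with $u(t)=1$ for $t\le0$, whose propagation in a Rips complex tends to zero. One would like to kill it by a swindle with the sum
\[
u(t)\oplus u(t-\delta)\oplus u(t-2\delta)\oplus\cdots .
\]
This fails because at every moment some summand has only just started, and so has large propagation. We repair the $k$-th summand with the resolvent $(1+iD/s_k)^{-1}$ of a Bott-Dirac operator $D$, where $s_k$ increases slowly from $0$ to $\infty$. At $s=0$ the resolvent is a rank one projection, so the first summand is still $u$. For large $s$ it is almost a local operator on the rescaled Hilbert space, and it is almost supported in a bounded neighbourhood of the embedded points. A smoothed nearest point map sends this neighbourhood into a Rips complex. There the late summands have small propagation at all times, and the swindle works. Apart from textbook operator $K$-theory and $K$-homology \cite{HR}, the only result we quote is the description of $K$-homology by localization algebras (Theorem \ref{loc}), which holds for all proper metric spaces.

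Several ingredients are borrowed. The Bott-Dirac operator in infinite dimensions, and the use of slowly growing weights to make its resolvent compact, come from \cite{HKT,HK}. Localization algebras, and swindles in them, come from \cite{Yu97,Yu00}. We work modulo bounded sets as in \cite{OY,CWY}. R.~Willett and G.~Yu use the concentration of rescaled Bott-Dirac operators, together with twisted algebras, in their proof of Yu's theorem \cite[Chapter 12]{WY20}. The idea of replacing a proper algebra by a cycle that is itself controlled over the classifying space is S.~Nishikawa's \cite{Nis1,Nis2}. Gaining control by a transfer is familiar from the Farrell-Jones conjecture, and our swindle, which shifts time while moving along a homotopy of control maps, has the same shape as one in \cite{BLR}. See \cite{Len} for an earlier use of that strategy for the Baum-Connes conjecture. What we add is the nearest point construction of Proposition \ref{kernels} and its use in a swindle.

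Section 2 extracts a cocycle from a fibred coarse embedding, and Section 3 states the conjecture. Section 4 reduces Theorem \ref{main} to a vanishing theorem at infinity. Section 5 proves the estimates we need for the Bott-Dirac operator, Section 6 constructs the terms of the swindle, and Section 7 carries it out.

Throughout, $X$ is a discrete metric space of bounded geometry: for each $r$, the closed balls $B(x,r)$ have uniformly bounded cardinality. We fix a separable infinite dimensional Hilbert space $H_0$, write $\cK$ for the compact operators and $\T$ for the circle, and put $\N=\{0,1,2,\dots\}$ and $t_+=\max(t,0)$.

\section{Fibred coarse embeddings and cocycles}

\begin{definition}[{\cite[Definition 2.1]{CWY}}]\label{fce}
A \emph{fibred coarse embedding} of $X$ into Hilbert space consists of Hilbert spaces $H$ and $H_x$ ($x\in X$), points $o(x)\in H_x$, and non-decreasing functions $\rho_1,\rho_2:[0,\infty)\to\R$ tending to infinity, with the following property. Given $r>0$, one can find a bounded set $K\subset X$ and, for every $C\subset X\setminus K$ of diameter less than $r$, bijective affine isometries $t_C(x):H_x\to H$ ($x\in C$) such that
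\begin{itemize}
\item[(1)] the distance from $t_C(x)(o(x))$ to $t_C(y)(o(y))$ lies between $\rho_1(d(x,y))$ and $\rho_2(d(x,y))$ for $x,y\in C$;
\item[(2)] $t_{C_1}(x)\,t_{C_2}(x)^{-1}$ is the same map for all $x\in C_1\cap C_2$.
\end{itemize}
\end{definition}

No compatibility between different values of $r$ is assumed. We regard $H_x$ as a real Hilbert space with origin $o(x)$ and norm $|\cdot|$.

\begin{lemma}\label{cocycle}
Suppose $X$ has a fibred coarse embedding, and let $\ell>0$. There are a cofinite set $Y\subset X$ and bijective affine isometries
\[
g_{xy}:H_y\to H_x,\qquad g_{xy}(v)=\pi_{xy}v+b_{xy}\qquad(x,y\in Y,\ d(x,y)\le\ell)
\]
such that $\rho_1(d(x,y))\le|b_{xy}|\le\rho_2(d(x,y))$ and, whenever all terms are defined,
\begin{equation}\label{coc}
\pi_{xz}=\pi_{xy}\pi_{yz},\qquad b_{xz}=\pi_{xy}b_{yz}+b_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
Take $r>\ell$, $Y=X\setminus K$ and $g_{xy}=t_C(x)^{-1}t_C(y)$ for any allowed $C$ containing $x$ and $y$. By (2) this does not depend on $C$. The choice $C=\{x,y,z\}$ gives $g_{xy}g_{yz}=g_{xz}$, which is \eqref{coc}. The bounds follow from (1).
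\end{proof}

Note that $g_{xx}$ is the identity, and that \eqref{coc} survives if all the $b_{xy}$ are multiplied by one constant.

\section{The maximal coarse Baum-Connes conjecture}

Let $P$ be a proper metric space with a countable dense subset $Z$. An operator on $\ell^2(Z,H_0)$ is a $Z\times Z$ matrix. Its \emph{propagation} is the supremum of the distances between the indices of its non-zero entries. It is \emph{locally compact} if it becomes compact when multiplied, on either side, by the characteristic function of a bounded set. The locally compact operators of finite propagation form a $*$-algebra $\C[P]$. The \emph{localization algebra} $C^*_L(P)$ is the completion, for the norm $\sup_t\|T(t)\|$, of the algebra of bounded uniformly continuous functions $T:[0,\infty)\to\C[P]$ whose propagation is bounded and tends to zero.

Each class in the $K$-homology group $K_*(P)=KK_*(C_0(P),\C)$ is represented by an operator $F$ on $\ell^2(Z,H_0)$. For $j\in\N$ put $F(j)=\sum_i\psi_{j,i}^{1/2}F\psi_{j,i}^{1/2}$, where $(\psi_{j,i})_i$ is a locally finite partition of unity with supports of diameter at most $1/(j+1)$, and interpolate linearly. The function $F(\cdot)$ is a multiplier of $C_L^*(P)$. Modulo $C^*_L(P)$ it is a unitary, self-adjoint in the odd case. Its index is called the \emph{local index} of $[F]$.

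\begin{theorem}[Yu \cite{Yu97}, Qiao-Roe \cite{QR}]\label{loc}
For every proper metric space $P$, the local index is a natural isomorphism $K_*(P)\to K_*(C_L^*(P))$.
\end{theorem}

For $A\subset X$, let $P(A)$ be the set of finitely supported probability measures on $A$. The \emph{Rips complex} $P_d(X)\subset P(X)$ consists of the measures whose support has diameter at most $d$. The conjecture involves only its simplicial topology and the coarse structure it inherits from $X$. Both are induced by the proper metric
\[
\|p-q\|_1+\sup\big\{|p(f)-q(f)| : f:X\to\R\text{ is $1$-Lipschitz}\big\}.
\]
If the union of the supports has diameter at most $r$, this distance is at most $(1+r)\|p-q\|_1$.

The \emph{maximal Roe algebra} $C^*_{\max}(P_d(X))$ is the completion of $\C[P_d(X)]$ in its largest $C^*$-norm, which exists by Lemma \ref{norm} below. The assembly map $\mu_{\max}$ sends $[F]$ to the index of $F(0)$ in the $K$-theory of this algebra.

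\medskip\noindent
\textbf{The maximal coarse Baum-Connes conjecture} \cite{GWY}. \emph{The map
\[
\mu_{\max}:\lim_{d\to\infty}K_*(P_d(X))\longrightarrow\lim_{d\to\infty}K_*\big(C^*_{\max}(P_d(X))\big)\cong K_*\big(C^*_{\max}(X)\big)
\]
is an isomorphism.}

\section{Reduction to a vanishing theorem at infinity}

The swindle will take place on a Hilbert space whose position over the Rips complex moves slowly with time. We first set up notation that allows this.

\subsection*{\it \S 4.1. Modules}

Let $p:\Omega\to P(X)$ and $p':\Omega'\to P(X)$ be measurable maps on measure spaces, where $P(X)$ has the $\ell^1$-metric. An operator $T:L^2(\Omega';\cH')\to L^2(\Omega;\cH)$ has \emph{spread at most $\eta$} if, for every closed $C\subset P(X)$, it takes functions supported over $C$ to functions supported over the closed $\eta$-neighbourhood of $C$. This is propagation measured through $p$ and $p'$. As usual, bounds on spread add under composition and pass to sums, adjoints and norm limits. If $T_i$ has spread at most $\eta_i$ for $p_i,p_i'$ ($i=1,2$) and $0\le\lambda\le1$, then
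\begin{equation}\label{convex}
T_1\otimes T_2\text{ has spread at most }(1-\lambda)\eta_1+\lambda\eta_2
\end{equation}
for the maps $(1-\lambda)p_1+\lambda p_2$ and $(1-\lambda)p'_1+\lambda p'_2$ on the product spaces. To see this, apply $T_1\otimes1$ and $1\otimes T_2$ in turn, each with the other variable frozen.

\begin{definition}
A \emph{module} $M$ is a family of separable Hilbert spaces $M_x=L^2(\Omega_x;\cH_x)$, $x\in X$, with measurable \emph{position maps} $p_t:\Omega_x\to P(B(x,r))$, $t\ge0$. Here $r$ is independent of $x$ and $t$, and we require that $\|p_t(\omega)-p_{t'}(\omega)\|_1\to0$ as $t\to\infty$, uniformly in $x$, $\omega\in\Omega_x$ and $t'\in[t,t+1]$.
\end{definition}

\begin{definition}
A \emph{matrix} $T$ from a module $M$ to a module $N$ is a family of operators $T_{xy}(t):M_y\to N_x$ ($x,y\in X$, $t\ge0$) such that
\begin{itemize}
\item $|T|:=\sup_{x,y,t}\|T_{xy}(t)\|$ is finite;
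\item the functions $T_{xy}$ are uniformly equicontinuous in norm;
\item $T$ has finite \emph{width} $\sup\{d(x,y):T_{xy}\ne0\}$.
\end{itemize}
It is \emph{finite} if only finitely many of the functions $T_{xy}$ are non-zero. It is \emph{controlled} if the spread of $T_{xy}(t)$ for the position maps at time $t$ tends to zero as $t\to\infty$, uniformly in $x,y$.

Let $\bA[M]$ be the $*$-algebra of all matrices from $M$ to $M$. Let $\bL[M]$ be the subalgebra of controlled matrices with every $T_{xy}(t)$ compact, and let $\bL_0[M]=\{T\in\bL[M]:T(0)=0\}$.
\end{definition}

The basic example is as follows. Let $Z_d$ be the set of points of $P_d(X)$ with rational coordinates. For each such point $z$ choose $\bar z$ in its support, independently of $d$. The module $M_d$ has fibres $\ell^2(\{z\in Z_d:\bar z=x\};H_0)$ and position maps $p_t(z)=z$. The sum of its fibres is $\ell^2(Z_d,H_0)$. By the description of the metric in Section 3, $\C[P_d(X)]$ consists of the constant matrices with compact entries, and $\bL[M_d]$ is the dense subalgebra that defines $C^*_L(P_d(X))$.

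\begin{lemma}[cf.\ \cite{GWY}]\label{norm}
For each $r$ there is a constant $c_r$, independent of $M$, such that $\|\sigma(T)\|\le c_r|T|$ for all $*$-representations $\sigma$ of $\bA[M]$ and all $T$ of width at most $r$. Moreover, if $\sigma$ is a $*$-representation of $\C[P_d(X)]$, then $T\mapsto\sigma(T(0))$ extends from $\bL[M_d]$ to a $*$-representation of $\bA[M_d]$.
\end{lemma}

\begin{proof}
By bounded geometry, the pairs $(x,y)$ with $d(x,y)\le r$ can be coloured with a finite number $c_r$ of colours so that no colour is repeated in a row or a column. It therefore suffices to consider $T$ supported on one colour, with $|T|\le1$. Then $T^*T$ is diagonal, so $1-T^*T=S^*S$ for some $S\in\bA[M]$. Hence $\|\sigma(T)\|\le1$.

In the second statement we may assume $\sigma$ non-degenerate. For $T$ as above, the same identity shows that $\sum\sigma(a_i)\xi_i\mapsto\sum\sigma(T(0)a_i)\xi_i$ is a well-defined contraction. This formula gives the extension.
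\end{proof}

Let $A(M)$ be the completion of $\bA[M]$ in its largest $C^*$-norm, and let $L(M)$ and $L_0(M)$ be the closures of $\bL[M]$ and $\bL_0[M]$ in $A(M)$. Let $A_\infty(M)$ be the quotient of $A(M)$ by the closure of the ideal of finite matrices, and let $L_{0,\infty}(M)$ be the image of $L_0(M)$ in $A_\infty(M)$.

A \emph{controlled isometry} $V:M\to N$ is a controlled matrix with $V^*V=1$. The formula $T\mapsto VTV^*$ defines homomorphisms on all the algebras above. The inclusions $M_d\to M_{d'}$, $d\le d'$, are examples.

\begin{lemma}\label{isom}
\textup{(1)} All controlled isometries $V:M\to N$ induce the same map $V_*:K_*(L_{0,\infty}(M))\to K_*(L_{0,\infty}(N))$.

\textup{(2)} Every module has a controlled isometry into $M_d$ for all large $d$.
\end{lemma}

\begin{proof}
(1) Given two controlled isometries $V$ and $W$, the unitary multiplier
\[
\begin{pmatrix}1-VV^*&VW^*\\ WV^*&1-WW^*\end{pmatrix}
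\]
conjugates $VTV^*\oplus0$ to $0\oplus WTW^*$.

(2) Let $r$ be as in the definition of a module, and let $d\ge2r$. For $j\in\N$ and $x\in X$, cut the simplex $P(B(x,r))$ into finitely many Borel sets $C$, each within $\ell^1$-distance $1/(j+1)$ of a rational point $z$ of the simplex. Embed $L^2(p_j^{-1}(C);\cH_x)$ isometrically in $\delta_z\otimes H_0$. There are countably many triples $(j,x,C)$, so we can make all the ranges orthogonal. For each $j$ these embeddings add up to an isometry $V_j$ of width at most $r$. Put $V(j+\tau)=\cos(\pi\tau/2)V_j+\sin(\pi\tau/2)V_{j+1}$ for $0\le\tau\le1$. This isometry is controlled because the position maps vary slowly.
\end{proof}

\subsection*{\it \S 4.2. The reduction}

Sections 5--7 are devoted to the following result.

\begin{theorem}\label{vanish}
Suppose $X$ has a fibred coarse embedding into Hilbert space. For every $d$ and every $\alpha\in K_*(L_{0,\infty}(M_d))$ there are a module $N$ and a controlled isometry $V:M_d\to N$ with $V_*\alpha=0$.
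\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{vanish}]
\emph{Step 1.} We show that the surjection $L(M_d)\to C_L^*(P_d(X))$ is an isomorphism on $K$-theory. Let $I$ and $I'$ be the closures, in these two algebras, of the functions that vanish for large $t$. Both ideals are contractible through the translations $T\mapsto T(\cdot+\tau)$, $0\le\tau\le\infty$. (For $I$, these are endomorphisms of $\bA[M_d]$, hence contractive, and Lemma \ref{norm} gives continuity in $\tau$.)

If $T\in\bL[M_d]$ and $t$ is large, then $T(t)$ has spread less than $2$. It therefore links only points of $Z_d$ whose supports meet, and so has width at most $2d$. Hence
\[
\|T+I\|\le c_{2d}\limsup_{t\to\infty}\|T(t)\|\le c_{2d}\|T+I'\|.
\]
Thus $L(M_d)/I\cong C^*_L(P_d(X))/I'$, and the assertion follows.

\emph{Step 2.} Evaluation at $0$ identifies $\bL[M_d]/\bL_0[M_d]$ with $\C[P_d(X)]$. By the second part of Lemma \ref{norm}, it extends to a homomorphism $L(M_d)/L_0(M_d)\to C^*_{\max}(P_d(X))$, and its inverse extends by maximality. This gives an exact sequence
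\[
0\longrightarrow L_0(M_d)\longrightarrow L(M_d)\stackrel{e}{\longrightarrow}C^*_{\max}(P_d(X))\longrightarrow0 .
\]
The function $F(\cdot)$ of Section 3 is a controlled matrix, unitary modulo $\bL[M_d]$, so it has an index in $K_*(L(M_d))$. This index lifts the local index, and $e_*$ sends it to $\mu_{\max}[F]$. By Step 1 and Theorem \ref{loc}, it remains to prove that $\lim_dK_*(L_0(M_d))=0$.

\emph{Step 3.} Let $J_d$ be the kernel of $L_0(M_d)\to L_{0,\infty}(M_d)$. For finite $A\subset X$, let $\chi_A$ be the projection onto $\ell^2(Z_d\cap P(A),H_0)$. These projections are controlled and form an approximate unit for the finite matrices. So $J_d$ is the closure of the union of the corners $\chi_AL_0(M_d)\chi_A$.

On such a corner the widths are bounded, so by Lemma \ref{norm} its norm is the operator norm. Once $d\ge\operatorname{diam}A$, the corner is therefore the kernel of the evaluation map $C_L^*(P(A))\to\cK$. This map is an isomorphism on $K$-theory by Theorem \ref{loc}, because the simplex $P(A)$ is contractible. Hence $\lim_dK_*(J_d)=0$.

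Finally, $\lim_dK_*(L_{0,\infty}(M_d))=0$ by Theorem \ref{vanish} and Lemma \ref{isom}. The six-term exact sequence completes the proof.
\end{proof}

\section{The Bott-Dirac operator}

We use the operator of \cite{HKT,HK} in its standard Gaussian model, where it acts on functions on a measure space even in infinite dimensions.

Let $E$ be a real inner product space with a finite or countable linear basis. Its algebraic dual $\Omega\supset E$ carries the Gaussian measure, for which $\omega\mapsto\omega(v)$ is a centred normal variable of variance $|v|^2$ for each $v\in E$. In orthonormal coordinates this is a product of standard Gaussians. Let $\Lambda$ be the Hilbert space completion of the complexified exterior algebra of $E$, graded by parity. Put $\cF=L^2(\Omega;\Lambda)$, and let $\one\in\cF$ be the constant function $1$.

An element of $\cF$ is \emph{elementary} if it is a finite sum of terms
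\[
f(\omega(v_1),\dots,\omega(v_j))\,e^{\omega(v)+i\omega(v')}\,w_1\wedge\dots\wedge w_k
\]
with $f$ a polynomial. It is \emph{based on} any finite dimensional subspace that contains all the vectors involved. For $v\in E$, let $\theta_v$ be exterior multiplication by $v$, and let $\partial_v$ be the derivative along $v$, with adjoint $\partial_v^*=\omega(v)-\partial_v$. Then
\[
\partial_v\partial_w^*-\partial_w^*\partial_v=\langle v,w\rangle=\theta_v\theta_w^*+\theta_w^*\theta_v .
\]
Translations act by the unitaries
\[
(W_v\xi)(\omega)=e^{\omega(v)/2-|v|^2/4}\,\xi(\omega-v),\qquad W_vW_w=W_{v+w}.
\]
All these operators preserve the elementary elements. For a symmetric linear map $h:E\to E$ and elementary $\xi$, define
\[
D(h)\xi=\sum_j\big(\theta_{he_j}\partial_{e_j}+\theta_{e_j}^*\partial_{he_j}^*\big)\xi ,
\]
where $(e_j)$ is an orthonormal basis of a subspace on which $\xi$ is based. Vectors orthogonal to this subspace would contribute zero, so the choices do not matter. The operator $D(h)$ is odd and depends linearly on $h$.

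Call $h$ a \emph{weight} if $E$ has an orthonormal linear basis of eigenvectors of $h$ with eigenvalues $\lambda_j\ge1$, only finitely many of which lie below any given bound.

\begin{lemma}\label{osc}
Let $h$ be a weight, $D=D(h)$, $v\in E$, and let $\xi$ be elementary.
\begin{itemize}
\item[\textup{(1)}] $\cF$ has an orthonormal basis of elementary eigenvectors of $D$. The closure of $D$ is self-adjoint with compact resolvent, its kernel is $\C\one$, and its other eigenvalues have modulus at least $1$.
\item[\textup{(2)}] $\|D(h')\xi\|\le\|h'\|\,\|D\xi\|$ for every bounded symmetric $h':E\to E$.
\item[\textup{(3)}] $W_v^*DW_v-D$ and $e^{-i\omega(v)}De^{i\omega(v)}-D$ have norm at most $|hv|$.
\item[\textup{(4)}] If $\bar\omega$ denotes the restriction of $\omega$ to a subspace of dimension $\nu$, then $\big\||\bar\omega|\,\xi\big\|^2\le4\|D\xi\|^2+2\nu\|\xi\|^2$.
\item[\textup{(5)}] $\|(W_v-1)\xi\|\le|v|\,\|(1+iD)\xi\|$.
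\end{itemize}
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_j)$ of $E$, the symmetric operators $D_j=\theta_{e_j}\partial_{e_j}+\theta_{e_j}^*\partial_{e_j}^*$ anticommute, and $D_j^2=\partial_{e_j}^*\partial_{e_j}+\theta_{e_j}\theta_{e_j}^*$. So if $h'e_j=\lambda_je_j$, then
\begin{equation}\label{square}
D(h')^2=\sum_j\lambda_j^2\big(\partial_{e_j}^*\partial_{e_j}+\theta_{e_j}\theta_{e_j}^*\big).
\end{equation}
In particular $\sum_j\|\partial_{e_j}\xi\|^2\le\|D(1)\xi\|^2\le\|D\xi\|^2$ for every orthonormal basis.

(1) By \eqref{square}, $D^2$ is diagonal in the basis of products of Hermite polynomials and exterior monomials. Its eigenvalues are $\sum\lambda_j^2(n_j+m_j)$, for finitely supported sequences $n_j\in\N$ and $m_j\in\{0,1\}$. Only finitely many lie below any bound, and all but the eigenvalue of $\one$ are at least $1$. Now diagonalize $D$ on each eigenspace of $D^2$.

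(2) Let $\xi$ be based on $E'$. Replacing $h'$ by its compression to $E'+h'E'$ does not change $D(h')\xi$. The compression is diagonalizable, so \eqref{square} gives $\|D(h')\xi\|\le\|h'\|\,\|D(1)\xi\|$.

(3) The two conjugations change $\partial_w$ by the scalars $\frac12\langle v,w\rangle$ and $i\langle v,w\rangle$. So the differences are $\frac12(\theta_{hv}+\theta_{hv}^*)$ and $i(\theta_{hv}-\theta_{hv}^*)$, whose squares are $\frac14|hv|^2$ and $|hv|^2$.

(4), (5) For a unit vector $w$ we have $\|\partial_w^*\xi\|^2=\|\partial_w\xi\|^2+\|\xi\|^2$, and hence
\[
\|(\partial_w^*\pm\partial_w)\xi\|^2\le4\|\partial_w\xi\|^2+2\|\xi\|^2 .
\]
Since $\partial_w^*+\partial_w=\omega(w)$, summing over an orthonormal basis of the subspace gives (4). Since $\frac{d}{d\tau}W_{\tau w}\xi=\frac12W_{\tau w}(\partial_w^*-\partial_w)\xi$, integrating gives (5).
\end{proof}

\section{Localizing the resolvent}

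The next proposition is the only place where the embedding is used. We write $\gamma$ for the grading operator, which acts on the values of functions.

\begin{proposition}\label{kernels}
Suppose $X$ has a fibred coarse embedding, and let $n\ge1$. There are a cofinite set $Y\subset X$, a number $m$, a sequence $\eta_k\to0$, and separable graded spaces $\cF_x=L^2(\Omega_x;\Lambda_x)$ with even unit vectors $\one_x$ \textup{(}$x\in Y$\textup{)}, with the following property. For $k\in\N$ and $x,y\in Y$ with $d(x,y)\le n$, there are measurable maps $\phi_x^k:\Omega_x\to P(B(x,m))$, operators $R_x^k$ on $\cF_x$, even unitaries $U^k_{xy}:\cF_y\to\cF_x$, and compact contractions $G^k_{xy}:\cF_y\to\cF_x$, such that
\begin{itemize}
\item[\textup{(1)}] $U_{xy}^kU_{yz}^k=U_{xz}^k$ whenever all three are defined;
\item[\textup{(2)}] $1-2R_x^k$ is unitary and $\gamma R_x^k\gamma=(R_x^k)^*$;
\item[\textup{(3)}] $R_x^kU_{xy}^k-U_{xy}^kR_y^k$, \ $G_{xy}^k-R_x^kU_{xy}^k$ \ and \ $G_{xy}^{k+1}-G_{xy}^k$ have norm at most $3/n$;
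\item[\textup{(4)}] $G^0_{xy}$ is the rank one partial isometry taking $\one_y$ to $\one_x$;
\item[\textup{(5)}] $\|\phi_x^{k+1}(\omega)-\phi_x^k(\omega)\|_1\le\eta_k$ for all $\omega\in\Omega_x$;
\item[\textup{(6)}] $G_{xy}^k$ has spread at most $\eta_k$ for the maps $\phi_x^k$ and $\phi_y^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\eps=1/n$ and $r=3n$. Choose $c>0$ with $c\rho_2(n)\le\eps$, and then $m\ge n$ with $c\rho_1(m-n)\ge2r+3$. Apply Lemma \ref{cocycle} with $\ell=m+n$, and multiply all the $b_{xy}$ by $c$. Then
\begin{equation}\label{scales}
|b_{xy}|\le\eps\ \text{ if }d(x,y)\le n,\qquad|b_{xy}|\ge2r+3\ \text{ if }m-n<d(x,y)\le\ell .
\end{equation}
In this proof balls are taken in $Y$. The letter $C$ denotes constants that may depend on the choices just made, but not on points or on the parameter $s$ below.

\emph{Step 1: weights.} Define finite dimensional subspaces of $H_x$ by
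\[
E_x^0=0,\qquad E_x^{j+1}=\operatorname{span}\bigcup_{y\in B(x,\ell)}g_{xy}(E_y^j).
\]
They increase with $j$, and $\pi_{xy}E_y^j\subset E_x^{j+1}$. So the unions $E_x=\bigcup_jE_x^j$ satisfy $\pi_{xy}E_y=E_x$. The space $E_x^1$ is spanned by the $b_{xy}$, $y\in B(x,\ell)$, and has dimension at most $C$. Let $\Pi_x^j$ be the orthogonal projection of $E_x$ onto $E_x^j$, and put
\[
h_x=1+\eps\sum_{j\ge1}(1-\Pi_x^j).
\]
This is a weight on $E_x$, equal to $1$ on $E^1_x$. From $\pi_{xy}\Pi_y^j\pi_{xy}^{-1}\le\Pi_x^{j+1}$ we get $\pi_{xy}h_y\pi_{xy}^{-1}\ge h_x-\eps$. By symmetry,
\begin{equation}\label{weights}
\|\pi_{xy}h_y\pi_{xy}^{-1}-h_x\|\le\eps .
\end{equation}

\emph{Step 2: resolvents.} Let $\Omega_x$, $\cF_x$, $\one_x$ and $D_x=D(h_x)$ be the objects of Section 5 for $E_x$. From now on $d(x,y)\le n$. Let $\Gamma_{xy}:\cF_y\to\cF_x$ be the unitary induced by $\pi_{xy}$. For $s\ge0$ put
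\[
U_{xy}(s)=W_{sb_{xy}}\Gamma_{xy},\qquad R_x(s)=(1+iD_x/s)^{-1},
\]
where $R_x(0)$ means the projection onto $\C\one_x$. These operators satisfy (1), by \eqref{coc}, and (2), because $D_x$ is odd and self-adjoint.

Let $s>0$ and write $b=b_{xy}$. Since $h_xb=b$, Lemma \ref{osc}(3) and the resolvent identity give $\|W_{sb}^*R_x(s)W_{sb}-R_x(s)\|\le|b|\le\eps$. Next, put $R'=\Gamma_{xy}R_y(s)\Gamma_{xy}^*$. On the span of the eigenvectors of $D_x$,
\[
R_x(s)-R'=\tfrac is\,R'\,D(\pi_{xy}h_y\pi_{xy}^{-1}-h_x)\,R_x(s).
\]
This has norm at most $\eps$, by \eqref{weights}, Lemma \ref{osc}(2) and $\|D_xR_x(s)\|\le s$. Hence
\begin{equation}\label{comm}
\|R_x(s)U_{xy}(s)-U_{xy}(s)R_y(s)\|\le2\eps .
\end{equation}
For $s=0$ the left side is zero.

Let $0\le s\le s'$. The spectral gap in Lemma \ref{osc}(1) gives $\|R_x(s')-R_x(s)\|\le s'-s$. Also $\|(1+iD_x)R_x(s)^*\|\le1+s$, so Lemma \ref{osc}(5) gives $\|R_x(s)(W_v-1)\|\le(1+s)|v|$. Therefore
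\begin{equation}\label{cont}
\|R_x(s')U_{xy}(s')-R_x(s)U_{xy}(s)\|\le(2+s)(s'-s).
\end{equation}

\emph{Step 3: the nearest point map.} For a real function $\beta$ on a finite set $A$, let $\sm(\beta)\in P(A)$ be the normalization of $(1+\min\beta-\beta)_+$. It is a smoothed version of the point where $\beta$ is smallest. It does not change if we add a constant to $\beta$, or discard points where $\beta\ge1+\min\beta$. The total mass before normalization is at least $1$, so
\begin{equation}\label{sm}
\begin{aligned}
\|\sm(\beta)-\sm(\beta')\|_1&\le4\,\#A\,\|\beta-\beta'\|_\infty,\\
\|\sm(\kappa\beta)-\sm(\beta)\|_1&\le2\,\#A\,(\kappa-1)\qquad(\kappa\ge1).
\end{aligned}
\end{equation}
For $s>0$ and $\omega\in\Omega_x$ define
\[
\phi_{x,s}(\omega)=\sm(\beta_s),\qquad\beta_s(z)=|b_{xz}|^2-\tfrac2s\,\omega(b_{xz})\quad(z\in B(x,m)),
\]
and let $\phi_{x,0}$ be constant with value $\delta_x$. Let $\bar\omega\in E_x^1$ represent the restriction of $\omega$ to $E_x^1$. Up to a constant, $\beta_s(z)$ is $|\bar\omega/s-b_{xz}|^2$. For $\kappa\ge1$ we have $\kappa\beta_{\kappa s}(z)=\beta_s(z)+(\kappa-1)|b_{xz}|^2$. So \eqref{sm} gives, for all $\omega$,
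\begin{equation}\label{slow}
\|\phi_{x,\kappa s}(\omega)-\phi_{x,s}(\omega)\|_1\le C(\kappa-1).
\end{equation}

Now let $s\ge1$, $\omega\in\Omega_x$ and $\omega'\in\Omega_y$. The unitary $U_{xy}(s)$ covers the map $\omega'\mapsto\omega''=\pi_{xy}\omega'+sb_{xy}$ from $\Omega_y$ to $\Omega_x$. We claim that
\begin{equation}\label{near}
|\bar\omega|\le rs\ \text{ and }\ |\bar\omega-\bar\omega''|\le1\quad\Longrightarrow\quad\|\phi_{x,s}(\omega)-\phi_{y,s}(\omega')\|_1\le C/s .
\end{equation}
Put $v=\bar\omega/s$ and $v'=\bar\omega''/s$, so that $|v|,|v'|\le r+1$. For $z\in B(y,m)$ we have $d(x,z)\le\ell$ and $\pi_{xy}b_{yz}=b_{xz}-b_{xy}\in E_x^1$. Hence
\begin{align*}
|b_{yz}|^2-\tfrac2s\,\omega'(b_{yz})&=|b_{xz}-b_{xy}|^2-2\langle v'-b_{xy},\,b_{xz}-b_{xy}\rangle\\
&=|v'-b_{xz}|^2-|v'-b_{xy}|^2 .
\end{align*}
Thus the two measures in \eqref{near} come from the function $|v-b_{xz}|^2$ on $B(x,m)$ and the function $|v'-b_{xz}|^2$ on $B(y,m)$. Both balls contain $B(x,m-n)$. Both functions are at most $(r+1)^2$ at $z=x$, and by \eqref{scales} they are at least $(r+2)^2$ outside $B(x,m-n)$. So we may restrict both to $B(x,m-n)$. There they differ by a constant plus $2\langle v'-v,b_{xz}\rangle$, and the last term has modulus at most $C/s$. The claim follows from \eqref{sm}.

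\emph{Step 4: cutting off.} Choose a Schwartz probability density $f$ on $E^1_x$ whose Fourier transform $\hat f$ is supported in the unit ball. Using one such density for each dimension, we have $\int|v|f(v)\,dv\le C$. Let $\chi$ be the characteristic function of $\{|\bar\omega|\le rs\}$. For a compact operator $T$ on $\cF_x$ put
\[
T^\flat=\chi\int_{E_x^1}f(v)\,e^{-i\omega(v)}\,T\,e^{i\omega(v)}\,dv .
\]
This is compact, and $\|T^\flat\|\le\|T\|$. If $T$ is Hilbert-Schmidt, the operation multiplies its integral kernel $T(\omega,\omega'')$ by $\chi(\omega)\hat f(\bar\omega-\bar\omega'')$. So by \eqref{near}, for $s\ge1$,
\begin{equation}\label{spread}
T^\flat U_{xy}(s)\text{ has spread at most }C/s\text{ for }\phi_{x,s}\text{ and }\phi_{y,s}.
\end{equation}
By taking norm limits, this holds for all compact $T$.

Since $h_x=1$ on $E_x^1$, Lemma \ref{osc}(3) shows that the averaging changes $R_x(s)$ by at most $C/s$. Lemma \ref{osc}(4) gives
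\[
\|(1-\chi)R_x(s)\|\le\frac{\big\||\bar\omega|R_x(s)\big\|}{rs}\le\frac{\sqrt{4s^2+C}}{rs}.
\]
The right side tends to $2/r<\eps$. Hence there is $s_*\ge1$, independent of $x$, such that
\begin{equation}\label{cut}
\|R_x(s)^\flat-R_x(s)\|\le\eps\qquad(s\ge s_*).
\end{equation}

\emph{Step 5: conclusion.} Put $s_0=0$ and $s_{k+1}=s_k+\eps/(2+s_k)$. Then $s_k\to\infty$ and $s_{k+1}/s_k\to1$. Let $R_x^k=R_x(s_k)$, $U^k_{xy}=U_{xy}(s_k)$, $\phi_x^k=\phi_{x,s_k}$, and
\[
G_{xy}^k=\begin{cases}R_x(s_k)\,U_{xy}^k&\text{if }s_k<s_*,\\ R_x(s_k)^\flat\,U_{xy}^k&\text{if }s_k\ge s_*.\end{cases}
\]
We have checked (1) and (2), and (4) is immediate. Property (3) follows from \eqref{comm}, \eqref{cont} and \eqref{cut}. Properties (5) and (6) follow from \eqref{slow} and \eqref{spread}; for the finitely many $k$ with $s_k<s_*$, take $\eta_k=2$.
\end{proof}

\section{The Eilenberg swindle}

The following version of the usual product formula in $K$-theory will show that our infinite sum is invertible.

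\begin{lemma}\label{unitary}
In a unital $C^*$-algebra, let $\gamma$ be a self-adjoint unitary and put $q_\pm=(1\pm\gamma)/2$. Suppose that $1-2R$ is unitary and $\gamma R\gamma=R^*$. If a unitary $u$ commutes with $R$ and $\gamma$, then
\[
1+R\big((u-1)q_++(u^*-1)q_-\big)
\]
is unitary.
\end{lemma}

\begin{proof}
Put $q=q_-+R\gamma$. Then $1-2q=(1-2R)\gamma$ is a self-adjoint unitary, so $q$ is a projection commuting with $u$. The element in question is the product of the unitaries $1+q(u-1)$ and $1+q_-(u^*-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Write $M=M_d$. For each $n\ge1$ take the data of Proposition \ref{kernels}; we mostly omit $n$ from the notation. For $x\notin Y$, let $\Omega_x$ be a point, $\cF_x=\C\one_x$, $\phi_x^k=\delta_x$ and $R_x^k=0$. Put $U_{xy}^k=G_{xy}^k=0$ wherever they are not yet defined.

\emph{Step 1: the module.} Let $N_n$ have fibres $\bigoplus_{k\in\N}M_x\otimes\cF_x$ and position maps
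\[
p_t(k,z,\omega)=(1-\lambda_{k,t})\,z+\lambda_{k,t}\,\phi_x^k(\omega),\qquad\lambda_{k,t}=\min\Big\{1,\frac{k}{n(1+t)}\Big\}.
\]
Increasing $k$ or $t$ by at most $1$ changes $\lambda_{k,t}$ by at most $1/(1+t)$. In particular $N_n$ is a module. Since $\eta_k\to0$, and $\lambda_{k,t}\to0$ for each fixed $k$,
\begin{equation}\label{tail}
\sup_k\lambda_{k,t}\,\eta_k\to0\qquad(t\to\infty).
\end{equation}
Let $V:M\to N_n$ send $\xi\in M_x$ to $\xi\otimes\one_x$ in the summand $k=0$. It has spread zero. Let $S:N_n\to N_n$ shift the $k$-th summand to the $(k+1)$-st. By Proposition \ref{kernels}(5), its spread at time $t$ is at most $2/(1+t)+\sup_k\lambda_{k,t}\eta_k$. Thus $V$ and $S$ are controlled isometries.

\emph{Step 2: the infinite sum.} Let $a\in\bL_0[M]$, extended by zero to $t<0$. With $q_\pm=(1\pm\gamma)/2$, define
\[
\Sigma_n(a)_{xy}(t)=\bigoplus_{k\in\N}\Big(a_{xy}\big(t-\tfrac kn\big)\otimes G_{xy}^kq_+\;+\;(a^*)_{xy}\big(t-\tfrac kn\big)\otimes G_{xy}^kq_-\Big).
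\]
This is a matrix, no wider than $a$, and it vanishes at $t=0$. The $k$-th summand is zero unless $\tau=t-k/n$ is positive, so the entries are compact. For such $k$ we have $1-\lambda_{k,t}=(1+\tau)/(1+t)$. Let $\sigma(\tau)\le2$ be the spread of $a(\tau)$. By \eqref{convex} and Proposition \ref{kernels}(6), the spread of $\Sigma_n(a)(t)$ is at most
\[
\sup_{0\le\tau\le t}\frac{1+\tau}{1+t}\,\sigma(\tau)+\sup_k\lambda_{k,t}\,\eta_k .
\]
This tends to zero, by \eqref{tail} and because $\sigma(\tau)\to0$. Hence $\Sigma_n(a)\in\bL_0[N_n]$.

Put $\Sigma'_n(a)=S^*\Sigma_n(a)S$. Its $k$-th summand is the $(k+1)$-st summand of $\Sigma_n(a)$. The uniform continuity of $a$, Proposition \ref{kernels}(3) and Lemma \ref{norm} give
\begin{equation}\label{close}
\|\Sigma_n(a)-\Sigma_n'(a)\|\to0\qquad(n\to\infty).
\end{equation}
If $n$ is at least the width of $a$, then by Proposition \ref{kernels}(4) the summand $k=0$ equals $VaV^*$ up to a finite matrix. So in $A_\infty(N_n)$ we have
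\begin{equation}\label{split}
1+\Sigma_n(a)=(1+VaV^*)\big(1+S\,\Sigma'_n(a)\,S^*\big).
\end{equation}

\emph{Step 3: invertibility.} Let $\cQ=\prod_nA_\infty(N_n)\big/\bigoplus_nA_\infty(N_n)$. For $T\in\bA[M]$ put
\[
\Phi_n(T)_{xy}(t)=\bigoplus_{k\in\N}T_{xy}\big((t-\tfrac kn)_+\big)\otimes U_{xy}^k .
\]
By Lemma \ref{norm}, this sequence is bounded in $n$. By Proposition \ref{kernels}(1), the identities $\Phi_n(1)=1$, $\Phi_n(T^*)=\Phi_n(T)^*$ and $\Phi_n(TT')=\Phi_n(T)\Phi_n(T')$ hold modulo finite matrices as soon as $n$ exceeds the sum of the widths of $T$ and $T'$. We obtain a unital $*$-homomorphism $\bA[M]\to\cQ$ that kills the finite matrices. Because $A(M)$ carries the \emph{maximal} norm, it extends to
\[
\Phi:A_\infty(M)\to\cQ .
\]
Let $R,\gamma\in\cQ$ be given by the diagonal matrices with entries $\bigoplus_k1\otimes R_x^k$ and $\bigoplus_k1\otimes\gamma$. By Proposition \ref{kernels}(2) they are as in Lemma \ref{unitary}; in particular $\|R\|\le1$. The image of $\Phi$ commutes with $\gamma$. By Proposition \ref{kernels}(3) and Lemma \ref{norm}, it also commutes with $R$, and the sequence $(\Sigma_n(a))_n$ represents
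\[
R\big(\Phi(a)q_++\Phi(a)^*q_-\big).
\]
Suppose that $1+a$ is within $1/2$ of a unitary $u\in A_\infty(M)$. Lemma \ref{unitary}, applied to $\Phi(u)$, shows that $(1+\Sigma_n(a))_n$ is within $1/2$ of a unitary of $\cQ$. Consequently, for all large $n$,
\begin{equation}\label{inv}
1+\Sigma_n(a)\text{ is invertible in }A_\infty(N_n),\text{ with inverse of norm at most }3 .
\end{equation}
By spectral permanence, the inverse lies in $1+L_{0,\infty}(N_n)$.

\emph{Step 4: cancellation.} We treat both degrees at once, through the natural isomorphism $K_0(B)\oplus K_1(B)\cong K_1(C(\T,B))$ for $C^*$-algebras $B$. The class $\alpha$ is then represented by a loop of unitaries $u_\zeta\in1+L_{0,\infty}(M)$, $\zeta\in\T$. No matrix amplification is needed, by Lemma \ref{isom}(1) and because $H_0\oplus H_0\cong H_0$. Choose a piecewise linear loop $a=(a_\zeta)$ in $\bL_0[M]$ with $\|1+a_\zeta-u_\zeta\|\le1/2$. Then $\alpha=[1+a]$.

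The $a_\zeta$ lie in a finite dimensional space. On this space the real-linear maps $\Sigma_n$ and $\Sigma'_n$ are bounded uniformly in $n$, by Lemma \ref{norm}. So by \eqref{close}, \eqref{inv} and the compactness of $\T$, we can fix $n$, larger than the widths of all the $a_\zeta$, such that for all $\zeta$
\[
\big\|(1+\Sigma_n(a_\zeta))^{-1}\big\|\le4,\qquad\|\Sigma_n(a_\zeta)-\Sigma_n'(a_\zeta)\|<\tfrac14 .
\]
The segment from $1+\Sigma_n(a)$ to $1+\Sigma'_n(a)$ then consists of invertible loops, so its two ends have the same class $\beta\in K_1(C(\T,L_{0,\infty}(N_n)))$. By Lemma \ref{isom}(1), $S_*$ is the identity. Now \eqref{split} gives
\[
\beta=V_*\alpha+S_*\beta=V_*\alpha+\beta .
\]
Hence $V_*\alpha=0$. This proves Theorem \ref{vanish}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups, \emph{Invent. Math.} 172 (2008), 29--70.

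\bibitem{CWY} X.~Chen, Q.~Wang and G.~Yu, The maximal coarse Baum-Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space, \emph{Adv. Math.} 249 (2013), 88--130; arXiv:1208.4543.

\bibitem{Del} C.~Dell'Aiera, Controlled $K$-theory for groupoids and applications to coarse geometry, arXiv:1710.06099.

\bibitem{DGWY} J.~Deng, L.~Guo, Q.~Wang and G.~Yu, Higher index theory for spaces with an FCE-by-FCE structure, arXiv:2311.01665.

\bibitem{FS} M.~Finn-Sell, Fibred coarse embeddings, a-T-menability and the coarse analogue of the Novikov conjecture, \emph{J. Funct. Anal.} 267 (2014), 3758--3782; arXiv:1304.3348.

\bibitem{GWY} G.~Gong, Q.~Wang and G.~Yu, Geometrization of the strong Novikov conjecture for residually finite groups, \emph{J. Reine Angew. Math.} 621 (2008), 159--189.

\bibitem{GWZ24} L.~Guo, Q.~Wang and C.~Zhang, The maximal coarse Baum-Connes conjecture for spaces that admit an A-by-FCE coarse fibration structure, arXiv:2408.06660.

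\bibitem{GWZ25} L.~Guo, Q.~Wang and C.~Zhang, Relative higher index theory on quotients of Roe algebras and positive scalar curvature at infinity, arXiv:2509.23380.

\bibitem{HK} N.~Higson and G.~Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem{HKT} N.~Higson, G.~Kasparov and J.~Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, \emph{Adv. Math.} 135 (1998), 1--40.

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, Counterexamples to the Baum-Connes conjecture, \emph{Geom. Funct. Anal.} 12 (2002), 330--354.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{Len} F.~Lenhardt, The Baum-Connes conjecture, Swan group actions and controlled topology, arXiv:1303.0701.

\bibitem{Nis1} S.~Nishikawa, Direct splitting method for the Baum-Connes conjecture, arXiv:1808.08298.

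\bibitem{Nis2} S.~Nishikawa, Crossed product approach to equivariant localization algebras, arXiv:2108.11235.

\bibitem{OY} H.~Oyono-Oyono and G.~Yu, $K$-theory for the maximal Roe algebra of certain expanders, \emph{J. Funct. Anal.} 257 (2009), 3239--3292.

\bibitem{QR} Y.~Qiao and J.~Roe, On the localization algebra of Guoliang Yu, \emph{Forum Math.} 22 (2010), 657--665.

\bibitem{Tu} J.-L.~Tu, La conjecture de Baum-Connes pour les feuilletages moyennables, \emph{$K$-Theory} 17 (1999), 215--264.

\bibitem{WY12} R.~Willett and G.~Yu, Higher index theory for certain expanders and Gromov monster groups, II, \emph{Adv. Math.} 229 (2012), 1762--1803.

\bibitem{WY20} R.~Willett and G.~Yu, \emph{Higher Index Theory}, Cambridge University Press, 2020.

\bibitem{Yu97} G.~Yu, Localization algebras and the coarse Baum-Connes conjecture, \emph{$K$-Theory} 11 (1997), 307--318.

\bibitem{Yu00} G.~Yu, The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space, \emph{Invent. Math.} 139 (2000), 201--240.

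\end{thebibliography}
\end{document}
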